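\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\de}{\,{\rm d}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\spt}{spt}

\title{\bf Gamma-convergence of nonlocal energies for partitions\\ with anisotropic and phase-dependent kernels}
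\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Given $n\geq2$, $s\in(0,1/2)$ and an open set $\Omega\subset\R^n$, the fractional perimeter of Caffarelli, Roquejoffre and Savin \cite{CRS} assigns to a measurable set $E$ the number
$$P_{2s}(E,\Omega):=\iint_{(E\times E^c)\setminus(\Omega^c\times\Omega^c)}\frac{\de x\de y}{|x-y|^{n+2s}}\,.$$
As $s\to1/2^-$, the functional $(1-2s)P_{2s}$ approaches $\omega_{n-1}$ times the usual perimeter, where $\omega_{n-1}$ is the volume of the unit ball of $\R^{n-1}$. We refer to \cite{BBM,Dav} for pointwise convergence, to \cite{Pon,ADPM} for $\Gamma$-convergence, and to \cite{Lud} for anisotropic kernels.

This article deals with partitions into $m\geq2$ chambers. We regard a partition as a measurable map $u:\R^n\to\{1,\ldots,m\}$ with chambers $E_i=\{u=i\}$. It is a Caccioppoli partition of $\Omega$ if every chamber has finite perimeter in $\Omega$. We then write $J_u^{ij}:=\partial^*E_i\cap\partial^*E_j$ and $J_u:=\bigcup_{i<j}J_u^{ij}$, and we orient $J_u^{ij}$ by the normal $\nu$ pointing from $E_i$ to $E_j$. A {\sl density} is a family $g=(g_{ij})_{i\neq j}$ of continuous functions $\Sp\to[0,\infty)$ with $g_{ji}(\nu)=g_{ij}(-\nu)$. It defines the local energy
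$$\sP_1^g(u,\Omega):=\sum_{i<j}\int_{J_u^{ij}\cap\Omega}g_{ij}(\nu)\de\Hn\,,$$
which is set to $+\infty$ if $u$ is not a Caccioppoli partition. By a theorem of Ambrosio and Braides \cite{AB}, for $g>0$ the lower semicontinuous envelope of $\sP_1^g$ is $\sP_1^{\cR g}$, where $\cR g$ is the {\sl $BV$-elliptic envelope} of $g$ (see Section \ref{secrelax}). We call $g>0$ {\sl elliptic} if $\cR g=g$. For a constant matrix $\boldsymbol\sigma$, the envelope is the largest matrix $\bar{\boldsymbol\sigma}\leq\boldsymbol\sigma$ which satisfies the triangle inequality.

On the nonlocal side, a {\sl kernel} is a family $K=(K_{ij})$ of nonnegative measurable functions on $\R^n$ with $K_{ii}=0$ and $K_{ji}(z)=K_{ij}(-z)$. Its energy is $\sP^K:=\sE^K+\sF^K$, where
$$\sE^K(u,\Omega):=\frac12\iint_{\Omega\times\Omega}K_{u(x)u(y)}(y-x)\de x\de y\,,\qquad
\sF^K(u,\Omega):=\iint_{\Omega\times\Omega^c}K_{u(x)u(y)}(y-x)\de x\de y\,.$$

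Gabard and Millot \cite{GM} proved that for $K_{ij}(z)=(1-2s)\sigma_{ij}|z|^{-n-2s}$, with $\sigma_{ij}>0$, the $\Gamma$-limit is $\omega_{n-1}\sP_1^{\bar{\boldsymbol\sigma}}$ and local minimizers converge. Three phases were also treated in \cite{DVV}, and energies built on the Riesz fractional gradient in \cite{ACFS}. More recently, Alicandro, Fusco and Leone \cite{AFL} considered all kernels, possibly depending on position, which are bounded above and below by multiples of one radial kernel. They showed that the $\Gamma$-limit exists along subsequences and is a surface energy. They computed its density for kernels of the form $|y_i-y_j|\rho(z)$, and described it by an asymptotic nonlocal cell formula in periodic homogenization.

In the explicit results of \cite{GM,DVV,AFL}, all pairs of phases interact through multiples of a single function. This excludes models in which each type of grain boundary has its own dependence on orientation, a dependence that is left aside in \cite{GM}. Such models are harder for two reasons. Flat interfaces need not be optimal, even after wetting layers are inserted. Moreover, the natural guess for the limit can be wrong: Salvador and Esedo\u glu \cite{SE} found positive phase-dependent kernels whose energies do not $\Gamma$-converge to the expected local energy, although the latter is lower semicontinuous.
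\vskip5pt

Our aim is to compute the $\Gamma$-limit when each pair of phases has its own kernel. From now on $\Omega$ is a bounded open set with Lipschitz boundary. As in \cite{GM}, $\Gamma$-limits are taken in $L^1(\Omega)$, with no constraint outside $\Omega$. An {\sl anisotropy} is a family $a=(a_{ij})_{i\ne j}$ of nonnegative functions in $L^1(\Sp)$ with $a_{ji}(\theta)=a_{ij}(-\theta)$. We associate with it the density
$$\varphi^a_{ij}(\nu):=\int_{\Sp}a_{ij}(\theta)\,(\theta\cdot\nu)_+\de\theta\,,$$
which is the limiting cost per unit area of a flat interface. We call $a$ {\sl nondegenerate} if $\varphi^a>0$. For even functions, this only means that no $a_{ij}$ vanishes almost everywhere.

\begin{theorem}\label{thmfrac}
Let $a$ be a nondegenerate anisotropy, and $K^s_{ij}(z):=(1-2s)\,a_{ij}(z/|z|)\,|z|^{-n-2s}$. Then $\sP^{K^s}(\cdot,\Omega)$ $\Gamma$-converges to $\sP_1^{\cR\varphi^a}(\cdot,\Omega)$ as $s\to1/2^-$.
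\end{theorem}

The choice $a_{ij}\equiv\sigma_{ij}$ gives the theorem of \cite{GM}. In Theorem \ref{thmfrac} the functions $a_{ij}$ may be unbounded and may have disjoint supports.

We deduce this result from a more general one, in which the interactions may also change from one length scale to another. Consider a sequence of kernels $K^k$, with energies $\sP_k=\sE_k+\sF_k$, under the following assumptions.
\begin{itemize}
\item[(H1)] $\int_{|z|>\delta}K^k_{ij}\de z\to0$ for every $\delta>0$.
\item[(H2)] There are increasing functions $r_k:[0,1]\to[0,1]$, with $r_k(0)=0$, $r_k(1)=1$ and $r_k(t)/r_k(t')\to0$ for $t<t'$, such that the limits
$$\psi_{ij}(t,\nu):=\lim_{k\to\infty}\int_{|z|<r_k(t)}(z\cdot\nu)_+K^k_{ij}(z)\de z$$
exist, are finite, and are continuous in $t\in[0,1]$. For some $\alpha>0$, the functions $t\mapsto t^{-\alpha}\psi_{ij}(t,\nu)$ are nondecreasing.
\item[(H3)] $K^k_{ij}(z)\geq b_{ij}(z/|z|)\rho_k(|z|)$ for $i\neq j$, where $b$ is a nondegenerate anisotropy, $\rho_k\geq0$, and $\liminf_k\int_0^{r_k(t)}r^n\rho_k\de r>0$ for every $t>0$. Either the $\rho_k$ are nonincreasing, or $b\equiv1$.
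\end{itemize}
For the kernels of Theorem \ref{thmfrac}, one has $r_k(t)=t^{1/(1-2s_k)}$ and $\psi(t)=t\varphi^a$. We first state the compactness property.

\begin{theorem}\label{thmcomp}
Assume {\rm (H1)--(H3)}. If $\sup_k\sE_k(u_k,\Omega)<\infty$, then $\{u_k\}$ is relatively compact in $L^1(\Omega)$. If $u_k\to u$ in $L^1(\Omega)$ and $L:=\liminf_k\sE_k(u_k,\Omega)<\infty$, then $u$ is a Caccioppoli partition of $\Omega$ and $\Hn(J_u\cap\Omega)\leq CL$, where $C$ depends only on the kernels.
\end{theorem}

The limit density is obtained by adding the contributions of the scales from the finest to the coarsest, and relaxing after each addition. For a subdivision $\pi=\{0=t_0<\cdots<t_N=1\}$ of mesh $|\pi|$, set
\begin{equation}\label{recursion}
f_l:=\psi(t_l)-\psi(t_{l-1})\,,\qquad g_0:=0\,,\qquad g_l:=\cR(g_{l-1}+f_l)\,,\qquad \Phi^\pi:=g_N\,.
\end{equation}

\begin{theorem}\label{thmmain}
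Assume {\rm (H1)--(H3)}. As $|\pi|\to0$, $\Phi^\pi$ converges uniformly to the positive density $\Phi:=\inf_\pi\Phi^\pi$. Moreover:
\begin{itemize}
\item[1)] $\sP_k(\cdot,\Omega)$ $\Gamma$-converges to $\sP_1^\Phi(\cdot,\Omega)$;
\item[2)] if $A$ is a bounded open set and $u_k\to u$ in $L^1(A)$, then $\liminf_k\sE_k(u_k,A)\geq\sP_1^\Phi(u,A)$.
\end{itemize}
\end{theorem}

The iteration in \eqref{recursion} is already needed when each pair of phases has its own fractional exponent.

\begin{corollary}\label{corexp}
Let $a$ be a nondegenerate anisotropy, and
$$K^k_{ij}(z):=(1-2s^k_{ij})\,a_{ij}(z/|z|)\,|z|^{-n-2s^k_{ij}}\,,$$
where $s^k_{ij}=s^k_{ji}$ and $(1-2s^k_{ij})/\eps_k\to\lambda_{ij}\in(0,\infty)$ for some $\eps_k\to0^+$. Then {\rm (H1)--(H3)} hold with $\psi_{ij}(t)=t^{\lambda_{ij}}\varphi^a_{ij}$. One has $\Phi=\varphi^a$ if and only if $\psi(t)$ is elliptic for every $t\in(0,1]$.

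For $m=3$, $a\equiv1$, $\lambda_{12}=1$ and $\lambda_{13}=\lambda_{23}=2$, the density $\varphi^a\equiv\omega_{n-1}$ is elliptic, but $\Phi_{12}=\frac78\,\omega_{n-1}$.
\end{corollary}

Next we determine exactly which radial profiles can replace the fractional one in Theorem \ref{thmfrac}. We also show that nondegeneracy cannot be dropped.

\begin{theorem}\label{thmopt}
{\rm 1)} Let $m\geq3$, and let $\rho_k\geq0$ satisfy
\begin{equation}\label{normal}
\int_0^1r^n\rho_k\de r=1\,,\qquad\int_\delta^\infty r^{n-1}\rho_k\de r\to0\quad\forall\delta>0\,.
\end{equation}
The energies with kernels $a_{ij}(z/|z|)\rho_k(|z|)$ $\Gamma$-converge to $\sP_1^{\cR\varphi^a}(\cdot,\Omega)$ for every continuous positive anisotropy $a$ if and only if
\begin{equation}\label{diffuse}
\lim_{k\to\infty}\ \sup_{0<\ell\leq1}\int_{\ell/2}^{\ell}r^n\rho_k\de r=0\,.
\end{equation}

\noindent{\rm 2)} Let $m=4$ and $\Omega=(-\frac12,\frac12)^n$. There is a smooth even anisotropy $a$, positive except for $a_{12}=a_{34}=0$, such that $\sP^{K^s}(\cdot,\Omega)$ does not $\Gamma$-converge to the lower semicontinuous envelope of $\sP_1^{\varphi^a}(\cdot,\Omega)$.
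\end{theorem}

Under \eqref{diffuse}, Theorem \ref{thmmain} also identifies all the subsequential limits of \cite{AFL} for translation invariant kernels, see Remark \ref{remAFL}. We do not treat kernels depending on position, nor exponents for which the numbers $1-2s^k_{ij}$ have different orders of magnitude.

Our last result concerns local minimizers. By this we mean partitions $u$ such that, for every open $A\Subset\Omega$, the energy of $u$ in $A$ is finite and does not exceed that of any $v$ with $\{u\neq v\}\Subset A$.

\begin{theorem}\label{thmmin}
Assume {\rm (H1)--(H3)}. Let $u_k$ be local minimizers of $\sP_k$ in $\Omega$, with $u_k\to u$ in $L^1_{\rm loc}(\Omega)$. Then $u$ is a local minimizer of $\sP_1^\Phi$ in $\Omega$. For every open $\Omega'\Subset\Omega$ we have $\limsup_k\sP_k(u_k,\Omega')<\infty$, and
$$\lim_{k\to\infty}\sP_k(u_k,\Omega')=\sP_1^\Phi(u,\Omega')\quad\text{if }\ \Hn(J_u\cap\partial\Omega')=0\,.$$
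\end{theorem}

Let us describe the proofs. Theorem \ref{thmcomp} follows from a Poincar\'e inequality for partitions (Section \ref{seccoer}). For the lower bound (Section \ref{secinf}), we use that the interfacial area seen at scale $r$ is almost monotone in $r$, as in \cite{EO}. It is therefore almost constant around most scales. At such a scale the partition is locally close to a pair of half-spaces (Section \ref{secflat}), and its nonlocal energy is close to the local energy of an auxiliary partition. The principle that microstructure cannot occur at most scales was used by Conti, Garroni and M\"uller \cite{CGM} to derive a $BV$-elliptic envelope from a planar quadratic model of dislocations. Detecting half-spaces through their behavior along lines is an idea found in \cite{CKN}. A splitting into ranges of scales also appears in the homogenization of fractional energies \cite{FBS}. For the upper bound (Section \ref{secsup}), we repeat at a hierarchy of scales the modification of polyhedral interfaces in small cubes used in \cite{GM}. Theorems \ref{thmopt} and \ref{thmmin} are proved in Sections \ref{secopt} and \ref{secmin}.
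\vskip8pt

\noindent{\bf Notation.} We set $Q:=(-\frac12,\frac12)^n$, and $Q_\nu$ is a rotated copy of $Q$ with two faces orthogonal to $\nu$. The partition $H_{ij\nu}$ equals $i$ on $\{x\cdot\nu<0\}$ and $j$ on $\{x\cdot\nu>0\}$. Its translates and the constant partitions are called {\sl flat}. We write
$$D(u,z,A):=|\{x\in A:u(x)\neq u(x+z)\}|\,,\qquad \widehat K^k:=\sum_{i\neq j}K^k_{ij}\,.$$
For a continuous $\xi\geq0$, $\sP_1^g(u,\xi)$ is the local energy with $\Hn$ replaced by $\xi\,\Hn$. By (H2), the integrals $\int_{B_1}|z|\widehat K^k$ are bounded for large $k$, so the convergence in (H2) is uniform in $\nu$. Integrating in $\nu$, we see that
$$\Lambda([0,t]):=\lim_{k\to\infty}\int_{|z|<r_k(t)}|z|\widehat K^k\de z$$
defines a finite measure on $[0,1]$ without atoms. By (H3), $\psi(t)>0$ for $t>0$, so \eqref{recursion} is well defined.

\section{Equi-coercivity}\label{seccoer}

In this section $\Omega$ may be any bounded open set. Replacing $b_{ij}$ by $\min(b_{ij},1)$, we assume that $b\leq1$. We extend $b_{ij}$ to a $0$-homogeneous function and set $b_{ii}:=0$.

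\begin{lemma}\label{lempoinc}
There is a constant $C$, depending only on $b$, such that every partition $u$ satisfies
$$\min_i|B_1\setminus E_i|\leq C\,I(u)\,,\qquad I(u):=\iint_{B_2\times B_2}b_{u(x)u(y)}(y-x)\de x\de y\,.$$
\end{lemma}

\begin{proof}
Otherwise there are partitions $u_p$, with chambers $E_{i,p}$, such that $pI(u_p)<\min_i|B_1\setminus E_{i,p}|$. Along a subsequence, $\chi_{E_{i,p}}\rightharpoonup w_i$ weakly* in $L^\infty(B_2)$, with $\sum_iw_i=1$. The functions
$$W_{ij}(y):=\int_{B_2}w_i(x)b_{ij}(y-x)\de x$$
are continuous. Since $I(u_p)\to0$, we have $W_{ij}w_j=0$ a.e. in $B_2$. Let $O_i$ be the largest open subset of $B_2$ in which $w_i=1$ a.e. Then $y\in B_2$ belongs to $O_i$ as soon as $W_{ij}(y)>0$ for all $j\neq i$.

By nondegeneracy, the cone $\{b_{ij}>0\}$ has positive density in every half-space bounded by a hyperplane through the origin. Hence $O_i$ contains every density point of $\{w_i>0\}$. It also contains every point of $B_2$ lying on the boundary of a ball included in $O_i$. By the first property, some $O_i$ is nonempty. By the second, this $O_i$ has no boundary point in $B_2$: otherwise, consider the largest ball in $O_i$ centered at a point of $O_i$ close to that boundary point. Thus $O_i=B_2$, and $|B_2\setminus E_{i,p}|\to0$.

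For $p$ large, $y\in B_1$ and $j\neq i$, it follows that
$$\int_{E_{i,p}\cap B_2}b_{ij}(y-x)\de x\geq\int_{B_1}b_{ij}-|B_2\setminus E_{i,p}|\geq c>0\,.$$
Therefore $I(u_p)\geq c|B_1\setminus E_{i,p}|$, a contradiction.
\end{proof}

\begin{lemma}\label{lemtrans}
For every $t\in(0,1)$ there are $C_t$ and $k_t$ such that, for $k\geq k_t$ and every partition $u$,
$$D(u,z,A)\leq C_t\big(|z|+r_k(t)\big)\sE_k(u,\Omega)\quad\text{whenever }\ |z|+3r_k(t)<\dist(A,\Omega^c)\,.$$
\end{lemma}

\begin{proof}
{\it Step 1.} For $\ell>0$, set $\Omega_\ell:=\{x:\dist(x,\Omega^c)>2\ell\}$ and
$$e(\ell):=\ell^{-n-1}\int_{\Omega_\ell}\int_{B_\ell}b_{u(x)u(x+h)}(h)\de h\de x\,.$$
If $|z|\leq\ell/8$, then $D(u,z,B_{\ell/8}(y))\leq2\min_i|B_{\ell/4}(y)\setminus E_i|$. We apply Lemma \ref{lempoinc}, rescaled to $B_{\ell/2}(y)$, and integrate over $y\in A'+B_{\ell/8}$. This gives $D(u,z,A')\leq C\ell e(\ell)$ whenever $\dist(A',\Omega^c)>3\ell$. Cutting a general $z$ into equal steps of length at most $\ell/8$, we obtain
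$$D(u,z,A)\leq C(|z|+\ell)\,e(\ell)\quad\text{if }\ |z|+3\ell<\dist(A,\Omega^c)\,.$$

\noindent{\it Step 2.} It remains to find $\ell\leq r_k(t)$ with $e(\ell)\leq C_t\sE_k(u,\Omega)$. It suffices to find measures $\mu_k$ on $(0,\infty)$, independent of $u$, such that
$$\int e\de\mu_k\leq C\sE_k(u,\Omega)\qquad\text{and}\qquad\liminf_k\mu_k\big((0,r_k(t)]\big)>0\,.$$

Suppose that $b\equiv1$. The sum of two independent uniform unit vectors has density $c|h|^{-1}(4-|h|^2)^{(n-3)/2}$ on $B_2$, which is bounded below on $B_1$. By the triangle inequality,
$$e(\ell)\leq \frac C\ell\int_{\Sp}D\big(u,\ell\theta,\Omega\cap(\Omega-\ell\theta)\big)\de\theta\,.$$
Hence $\mu_k:=\ell^n\rho_k(\ell)\de\ell$ has both properties, by (H3).

Suppose that $\rho_k$ is nonincreasing. For large $k$ it vanishes at infinity, by (H1). The measure $\mu_k:=-\ell^{n+1}{\rm d}\rho_k(\ell)$ has the first property by Fubini's theorem. Moreover,
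$$M_k(r):=(n+1)\int_0^r\ell^n\rho_k\de\ell=\int\min(1,r/\ell)^{n+1}\de\mu_k(\ell)\,.$$
With $r=r_k(t/2)$ and $r'=r_k(t)$, this yields $M_k(r)\leq\mu_k((0,r'])+(r/r')^{n+1}M_k(r')$. The last term tends to $0$ by (H2), and the second property follows from (H3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmcomp}]
We use Lemma \ref{lemtrans} with $t=1/2$. For $A\Subset\Omega$, $\delta$ small and $k$ large, $u_k$ is within $C(\delta+r_k(1/2))$ in $L^1(A)$ of its mollification at scale $\delta$. This gives compactness in $L^1_{\rm loc}(\Omega)$, hence in $L^1(\Omega)$ since the $u_k$ are uniformly bounded. If $u_k\to u$, the same lemma gives $D(u,z,A)\leq CL|z|$ for $|z|<\dist(A,\Omega^c)$, with $C$ independent of $A$. The perimeter bound follows.
\end{proof}

\section{Gamma convergence inequalities}

\subsection{The relaxed densities}\label{secrelax}

We use two known results about local energies. In both, $A$ is a bounded open set with Lipschitz boundary.
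\begin{itemize}
\item[(R)] (\cite{AB}; see also \cite[Section 5.3]{AFP}.) For a positive density $g$, the $L^1(A)$-lower semicontinuous envelope of $\sP_1^g(\cdot,A)$ is $\sP_1^{\cR g}(\cdot,A)$, where
$$(\cR g)_{ij}(\nu):=\inf\big\{\sP_1^g(v,Q_\nu):v=H_{ij\nu}\text{ near }\partial Q_\nu\big\}\,.$$
The function $(\cR g)_{ij}$ is positive, and its positively $1$-homogeneous extension is convex.
\item[(P)] (\cite{BCG}.) Call a partition {\sl polyhedral} if it is locally constant outside finitely many hyperplanes. Every Caccioppoli partition $u$ of $A$ is the $L^1(A)$-limit of polyhedral partitions $u_p$ with $\sP_1^g(u_p,A)\to\sP_1^g(u,A)$ for every density $g$. Also, $u$ extends to a Caccioppoli partition of $\R^n$ with $\Hn(J_u\cap\partial A)=0$.
\end{itemize}
The operator $\cR$ is monotone and positively homogeneous, and $\cR\cR g=\cR g\leq g$. If $g$ is elliptic, then $\sP_1^g$ is lower semicontinuous on every bounded open set, by exhaustion. So is $\sP_1^g(\cdot,\xi)=\int_0^\infty\sP_1^g(\cdot,\{\xi>\lambda\})\de\lambda$ for $\xi$ with compact support, by Fatou's lemma.

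By induction, $g_l\leq\psi(t_l)$ in \eqref{recursion}. The densities $\Phi^\pi$ are thus uniformly bounded and, by convexity, equi-Lipschitz.

\subsection{The $\Gamma$-$\liminf$ inequality}\label{secinf}

Let $A$ be a bounded open set and $\xi\in C^1_c(A;[0,1])$. Given partitions $u_k$, we measure their interfaces at scale $r$ in the direction $\theta\in\Sp$ by
$$q^k_{ij}(r,\theta):=\frac1r\int\xi(x)\,\one_{\{u_k(x)=i,\ u_k(x+r\theta)=j\}}\de x\,,\qquad q^k:=\sum_{i\neq j}q^k_{ij}\,.$$
For a family $V=(V_{ij})_{i<j}$ of finite nonnegative measures on $\Sp$, we write $\langle V,g\rangle:=\sum_{i<j}\int g_{ij}\de V_{ij}$. The next proposition is proved in Section \ref{secflat}. The measure $V_{ij}$ that it provides is the distribution of the normals to the $ij$-interface seen at scale $\ell_k$.

\begin{proposition}\label{propflat}
Let $\ell_k\to0^+$ and $\delta_0>0$. Assume that
\begin{itemize}
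\item[(a)] $D(u_k,z,A)\leq C(|z|+\ell_k)$ for $|z|\leq\delta_0$ and $k$ large;
\item[(b)] $\int\xi(x)\,\one_{\{u_k(x)\notin\{u_k(x-\ell_kh),\,u_k(x+\ell_kh)\}\}}\de x=o(\ell_k)$ for every $h\in\R^n$.
\end{itemize}
Call a sequence of Caccioppoli partitions $v_k$ of $A$ {\sl admissible} if $\int_{\{v_k\neq u_k\}}\xi\de x=o(\ell_k)$. Then, along a subsequence, there is a family $V$ such that:
\begin{itemize}
\item[1)] $\limsup_k\sup_\theta\big|q^k_{ij}(\lambda\ell_k,\theta)-\int(\theta\cdot\nu)_+\de V_{ij}(\nu)\big|\leq C\lambda$ for all $\lambda\in(0,1)$ and $i<j$;
\item[2)] for every density $g$, some admissible sequence satisfies $\limsup_k\sP_1^g(v_k,\xi)\leq\langle V,g\rangle$;
\item[3)] for every elliptic $g$, every admissible sequence satisfies $\liminf_k\sP_1^g(v_k,\xi)\geq\langle V,g\rangle$.
\end{itemize}
\end{proposition}

\begin{proposition}\label{propinf}
If $\Omega$ is any bounded open set and $u_k\to u$ in $L^1(\Omega)$, then
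$$\liminf_{k\to\infty}\sE_k(u_k,\Omega)\geq\limsup_{|\pi|\to0}\sP_1^{\Phi^\pi}(u,\Omega)\,.$$
\end{proposition}

\begin{proof}
We may assume that $\sE_k(u_k,\Omega)\to L<\infty$, so that $u$ is a Caccioppoli partition. Fix an open set $A\Subset\Omega$ and $\xi\in C_c^1(A;[0,1])$. Take $\delta_0>0$ with $\spt\xi+B_{2\delta_0}\subset A$ and $A+B_{2\delta_0}\subset\Omega$. By Lemma \ref{lemtrans}, for each $\tau\in(0,1)$ and $k$ large,
\begin{equation}\label{trans}
D(u_k,z,A)\leq C_\tau\big(|z|+r_k(\tau)\big)\qquad\text{for }|z|\leq\delta_0\,.
\end{equation}
In particular, for $r_k(\tau)\leq r\leq\delta_0/2$,
\begin{equation}\label{lip}
q^k(r,\theta)\leq C_\tau\,,\qquad|q^k(r,\theta)-q^k(r,\theta')|\leq C_\tau\big(|\theta-\theta'|+r_k(\tau)/r\big)\,.
\end{equation}

\noindent{\it Step 1. (Almost monotonicity)} We claim that, for $r_k(\tau)\leq r\leq r'\leq\delta_0/2$ and $i\neq j$,
\begin{equation}\label{mono}
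|q^k_{ij}(r,\theta)-q^k_{ij}(r',\theta)|\leq2\big(q^k(r,\theta)-q^k(r',\theta)\big)+C_\tau(r'+r/r')\,.
\end{equation}
On $\{1,\ldots,m\}^2$, consider $d^\pm(c,c'):=2\cdot\one_{\{c\neq c'\}}\pm\one_{\{(c,c')=(i,j)\}}$. Their off-diagonal values lie in $\{2,3\}$ and $\{1,2\}$ respectively, so both satisfy the triangle inequality. With $p:=\lfloor r'/r\rfloor$,
$$d^\pm\big(u_k(x),u_k(x+r'\theta)\big)\leq\sum_{l=0}^{p-1}d^\pm\big(u_k(x+lr\theta),u_k(x+(l+1)r\theta)\big)+3\cdot\one_{\{u_k(x+pr\theta)\neq u_k(x+r'\theta)\}}\,.$$
We integrate against $\xi(x)$. By \eqref{trans}, the last term contributes at most $C_\tau r$, and replacing $\xi(x)$ by $\xi(x+lr\theta)$ in the $l$-th term costs at most $C_\tau r'r$. Dividing by $r'\geq pr$, we get
$$(2q^k\pm q^k_{ij})(r',\theta)\leq(2q^k\pm q^k_{ij})(r,\theta)+C_\tau(r'+r/r')\,,$$
which is \eqref{mono}.
\vskip5pt

\noindent{\it Step 2. (Regular scales)} By \eqref{lip}, we may pass to a subsequence such that $q^k(r_k(t),\cdot)\to q(t,\cdot)$ uniformly, for every rational $t\in(0,1)$. The functions $q(t,\cdot)$ are $C_\tau$-Lipschitz for $t>\tau$. By \eqref{mono}, they are nonincreasing in $t$. Call a real number $t\in(0,1)$ {\sl regular} if the monotone function $\int_{\Sp}q(\cdot,\theta)\de\theta$ has equal left and right limits at $t$. All but countably many $t$ are regular.

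For an interval $I=[t',t'']\subset(0,1)$, set
$$\osc(I):=\limsup_{k\to\infty}\ \sup\big\{|q^k_{ij}(r,\theta)-q^k_{ij}(r',\theta)|:r,r'\in[r_k(t'),r_k(t'')],\ \theta\in\Sp,\ i\neq j\big\}\,.$$
Let $t^-<t'$ and $t^+>t''$ be rationals in $(0,1)$. Adding the inequalities \eqref{mono} for the pairs $(r_k(t^-),r)$ and $(r,r_k(t^+))$, we find
$$\osc(I)\leq4\max_\theta\big(q(t^-,\theta)-q(t^+,\theta)\big)\,.$$
Nonnegative equi-Lipschitz functions whose integrals tend to $0$ converge uniformly to $0$. Hence
\begin{equation}\label{osc}
\osc(I)\to0\quad\text{as $I$ shrinks to a regular point.}
\end{equation}

Let $t$ be regular and $\ell_k:=r_k(t)$. By (H2) and \eqref{osc},
\begin{equation}\label{plateau}
\sup_\theta|q^k_{ij}(\lambda\ell_k,\theta)-q^k_{ij}(\ell_k,\theta)|\to0\qquad\text{for every }\lambda>0\,.
\end{equation}
We check the assumptions of Proposition \ref{propflat}. Assumption (a) is \eqref{trans}. For $z=\ell_kh=|z|\theta\neq0$, the indicator function in (b) is at most
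$$\one_{\{u_k(x-z)\neq u_k(x)\}}+\one_{\{u_k(x)\neq u_k(x+z)\}}-\one_{\{u_k(x-z)\neq u_k(x+z)\}}\,.$$
Its integral against $\xi$ is therefore at most $2|z|\big(q^k(|z|,\theta)-q^k(2|z|,\theta)\big)+C|z|^2$, which is $o(\ell_k)$ by \eqref{plateau}. So the proposition provides a family $V$, along a further subsequence. Combining 1) with \eqref{plateau} and letting $\lambda\to0$, we obtain
\begin{equation}\label{repr}
q^k_{ij}(r_k(t),\theta)\to\int(\theta\cdot\nu)_+\de V_{ij}(\nu)\quad\text{uniformly in }\theta\,.
\end{equation}

\noindent{\it Step 3. (The energy of each range of scales)} Fix $\tau\in(0,1/4)$ and a subdivision $\pi$ with $|\pi|<\tau$. Let $l_1,\ldots,l_2$ be the indices for which $I_l:=[t_{l-1},t_l]\subset[\tau,1-\tau]$. For each of them choose a regular point $t_l^*$ in the interior of $I_l$. Let $V^l$ be the corresponding families, obtained along a common subsequence. We have
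$$\sE_k(u_k,\Omega)\geq\sum_{i<j}\int_{|z|<\delta_0}|z|K^k_{ij}(z)\,q^k_{ij}(|z|,z/|z|)\de z\,.$$
In the shell $r_k(t_{l-1})\leq|z|<r_k(t_l)$, we replace $q^k_{ij}(|z|,\cdot)$ by $q^k_{ij}(r_k(t_l^*),\cdot)$. Then \eqref{repr}, Fubini's theorem and (H2) give
\begin{equation}\label{sum}
\sum_{l=l_1}^{l_2}\langle V^l,f_l\rangle\leq L_\pi:=L+\sum_{l=l_1}^{l_2}\osc(I_l)\Lambda(I_l)\,.
\end{equation}
Here $\osc$ refers to the subsequence fixed at the start of Step 2, which does not depend on $\pi$. We have $\osc(I_l)\leq C_\tau$, and $\Lambda$-a.e. point is regular since $\Lambda$ has no atoms. By \eqref{osc} and dominated convergence, $L_\pi\to L$ as $|\pi|\to0$.

Let $g$ be elliptic, and let $v_k$ be given by 2) in Proposition \ref{propflat} at the scale $r_k(t^*_l)$. This sequence converges to $u$ in $L^1(\{\xi>0\})$. If $l<l_2$, it is also admissible at the larger scale $r_k(t^*_{l+1})$. Lower semicontinuity and 3) yield
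\begin{equation}\label{order}
\sP_1^g(u,\xi)\leq\langle V^{l_2},g\rangle\,,\qquad\langle V^{l+1},g\rangle\leq\langle V^l,g\rangle\quad\text{for }l_1\leq l<l_2\,.
\end{equation}

\noindent{\it Step 4. (Iteration)} By the monotonicity assumption in (H2), $f_l\geq c_l\psi(t_l)\geq c_lg_l$, where $c_l:=1-(t_{l-1}/t_l)^\alpha$. Set $S_\pi:=\sum_{l=l_1}^{l_2}c_l$, and note that $S_\pi\to\alpha\log\frac{1-\tau}\tau$ as $|\pi|\to0$. By \eqref{sum}, some $l_0\in\{l_1,\ldots,l_2\}$ satisfies $\langle V^{l_0},g_{l_0}\rangle\leq L_\pi/S_\pi$.

For $l_0<l\leq l_2$, the density $g_{l-1}$ is elliptic and $g_l\leq g_{l-1}+f_l$. So \eqref{order} gives
$$\langle V^l,g_l\rangle\leq\langle V^{l-1},g_{l-1}\rangle+\langle V^l,f_l\rangle\,.$$
Summing over $l$, and using \eqref{sum} and \eqref{order}, we get $\sP_1^{g_{l_2}}(u,\xi)\leq L_\pi(1+1/S_\pi)$. Since $\Phi^\pi\leq g_{l_2}+\psi(1)-\psi(t_{l_2})$, it follows that
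$$\limsup_{|\pi|\to0}\sP_1^{\Phi^\pi}(u,\xi)\leq L\Big(1+\frac1{\alpha\log\frac{1-\tau}{\tau}}\Big)+\Lambda([1-2\tau,1])\,\Hn(J_u\cap\Omega)\,.$$
We let $\tau\to0$, and then $\xi\uparrow\chi_\Omega$. The last limit is uniform in $\pi$ because $\Phi^\pi\leq\psi(1)$.
\end{proof}

\subsection{The $\Gamma$-$\limsup$ inequality}\label{secsup}

Let $\sP^*$ be the $\Gamma$-$\limsup$ of $\sP_k(\cdot,\Omega)$. It is lower semicontinuous in $L^1(\Omega)$.

Let $U$ be a bounded open set and $0<\ell_k\leq1$. Consider polyhedral partitions $v_k$ of $U$ with $\sup_k\Hn(J_{v_k}\cap U)<\infty$. We say that they are {\sl flat below $\ell_k$} if there is a finite set $T$ of triples $(i,j,\nu)$ with the following property. For every $\eps_k=o(\ell_k)$, the set $J_{v_k}\cap U$ is covered, up to $\Hn$-measure $o(1)$, by disjoint cubes $x+\eps_kQ_\nu\subset U$ in which $v_k=H_{ij\nu}(\cdot-x)$, with $(i,j,\nu)\in T$. A fixed polyhedral partition is flat below $1$, as one sees by tiling its faces.

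\begin{lemma}\label{lemstep}
Let $v_k$ be flat below $\ell'_k$, and $\ell_k=o(\ell_k')$. For every positive density $g$ and $\eta>0$, there are partitions $\tilde v_k$, flat below $\ell_k$, such that
$$|\{\tilde v_k\neq v_k\}|\leq C\ell_k\qquad\text{and}\qquad\sP_1^g(\tilde v_k,U)\leq(1+\eta)\sP_1^{\cR g}(v_k,U)+o(1)\,.$$
\end{lemma}

\begin{proof}
Fix $(i,j,\nu)\in T$. By (R) and (P), there are polyhedral partitions $w_p\to H_{ij\nu}$ with $\sP_1^g(w_p,Q_\nu)\to(\cR g)_{ij}(\nu)$. By Fubini's theorem, along a subsequence, $\Hn(\{w_p\neq H_{ij\nu}\}\cap\partial(\lambda Q_\nu))\to0$ for a.e. $\lambda\in(0,1)$. Take such a $\lambda$ close to $1$, take $p$ large, and replace $w_p$ by $H_{ij\nu}$ outside $\lambda Q_\nu$. This gives a polyhedral partition $w_{ij\nu}$, equal to $H_{ij\nu}$ near $\partial Q_\nu$, with $\sP_1^g(w_{ij\nu},Q_\nu)\leq(1+\eta)(\cR g)_{ij}(\nu)$.

Now cover $J_{v_k}$ by cubes of side $\ell_k$ as in the definition. There are at most $C\ell_k^{1-n}$ of them. In each cube, replace $v_k$ by the rescaled copy of $w_{ij\nu}$. The resulting partitions $\tilde v_k$ satisfy both estimates. They are flat below $\ell_k$, because each of the finitely many $w_{ij\nu}$ is flat below $1$ in $Q_\nu$.
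\end{proof}

\begin{proposition}\label{propsup}
For every subdivision $\pi$ and every partition $u$, $\sP^*(u)\leq\sP_1^{\Phi^\pi}(u,\Omega)$.
\end{proposition}

\begin{proof}
Fix a ball $B_R\Supset\Omega$. In Steps 1 and 2, $u$ is polyhedral in $B_R$.
\vskip5pt

\noindent{\it Step 1. (Construction)} Fix $\eta>0$ and an open set $U$ with $\Omega\Subset U\Subset B_R$. Set $\ell_k^l:=r_k(t_l)$ for $1\leq l<N$. Choose $\ell_k^N\to0$ so slowly that $r_k(t)=o(\ell_k^N)$ for every $t<1$. Starting from $v_k^{N+1}:=u$, apply Lemma \ref{lemstep} for $l=N,\ldots,1$ with the density $g_{l-1}+f_l$. We obtain partitions $v_k^l$, flat below $\ell_k^l$, with $|\{v_k^l\neq v_k^{l+1}\}|\leq C\ell_k^l$ and
$$\sP_1^{g_{l-1}}(v_k^l,U)+\sP_1^{f_l}(v_k^l,U)\leq(1+\eta)\sP_1^{g_l}(v_k^{l+1},U)+o(1)\,.$$
By induction,
\begin{equation}\label{telescope}
\sum_{l=1}^N\sP_1^{f_l}(v_k^l,U)\leq(1+\eta)^N\sP_1^{\Phi^\pi}(u,U)+o(1)\,.
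\end{equation}
We set $u_k:=v_k^1$, extended by $u$ outside $U$. Then $u_k\to u$, and $|\{u_k\neq v_k^l\}|\leq Cr_k(t_{l-1})$ for $1\leq l\leq N$.
\vskip5pt

\noindent{\it Step 2. (Estimates)} Let $D_{ij}(v,z)$ be the measure of the set of $x\in\Omega\cup(\Omega-z)$ with $v(x)=i$ and $v(x+z)=j$. Then
$$\sP_k(u_k,\Omega)=\sum_{i<j}\int K^k_{ij}(z)D_{ij}(u_k,z)\de z\,.$$
Fix $0<\delta<\min(1,\dist(\Omega,U^c))$. By (H1), the region $|z|\geq\delta$ contributes $o(1)$. If $|z|<\delta$, then for a.e. $x$ counted in $D_{ij}(v_k^l,z)$ the segment $[x,x+z]$ lies in $U$ and meets $J_{v_k^l}$. The set of $x$ for which this segment meets a piece of hyperplane $\Sigma$ with normal $\nu$ has measure $|z\cdot\nu|\Hn(\Sigma)$. In particular,
\begin{equation}\label{rough}
D_{ij}(u_k,z)\leq|z|\,\Hn(J_{u_k}\cap U)\leq C|z|\,.
\end{equation}

Fix a small $\tau>0$, and consider the shell $r_k(t_{l-1}+\tau)\leq|z|<r_k(t_l-\tau)=:\eps_k$. Since $\eps_k=o(\ell_k^l)$, we can cover $J_{v_k^l}$ by cubes of side $(\eps_k\ell_k^l)^{1/2}$ as in the definition of flatness. Except for a set of $\Hn$-measure $o(1)$, the points of $J_{v_k^l}\cap U$ lie in one of these cubes, at distance more than $\eps_k$ from its boundary. A segment $[x,x+z]$ through such a point stays in the cube. It is counted in $D_{ij}(v_k^l,z)$ only if it crosses an $ij$-interface with $z\cdot\nu>0$. Moreover $|\{u_k\neq v_k^l\}|=o(|z|)$. Hence, uniformly in the shell,
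$$D_{ij}(u_k,z)\leq\int_{J^{ij}_{v_k^l}\cap U}(z\cdot\nu)_+\de\Hn+o(|z|)\,.$$
By (H2), this shell contributes at most $\sP_1^{f_l}(v_k^l,U)+o(1)$.

By \eqref{rough}, the remaining $z$ contribute at most $C\Lambda(\{t:\dist(t,\pi)\leq\tau\})+o(1)$, with $C$ independent of $\tau$. We use \eqref{telescope}, and let $k\to\infty$, $\tau\to0$, $\eta\to0$ and $U\downarrow\overline\Omega$, in this order. We obtain $\sP^*(u)\leq\sP_1^{\Phi^\pi}(u,\overline\Omega)$.
\vskip5pt

\noindent{\it Step 3. (General partitions)} We may assume that $u$ is a Caccioppoli partition of $\Omega$. Using (P), we extend it so that $\Hn(J_u\cap\partial\Omega)=0$, and approximate it in $B_R$ by polyhedral partitions $u_p$. The energies $\sP_1^{\Phi^\pi}$ converge in $B_R$, and they are lower semicontinuous in $B_R\setminus\overline\Omega$. Therefore
$$\sP^*(u)\leq\liminf_p\sP^*(u_p)\leq\limsup_p\sP_1^{\Phi^\pi}(u_p,\overline\Omega)\leq\sP_1^{\Phi^\pi}(u,\overline\Omega)=\sP_1^{\Phi^\pi}(u,\Omega)\,.\qedhere$$
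\end{proof}

\subsection{Identification of the limit}\label{secid}

\begin{proof}[Proof of Theorem \ref{thmmain}]
Apply Propositions \ref{propinf} and \ref{propsup} to $H_{ij\nu}$ in $Q_\nu$. This gives $\limsup_{|\pi|\to0}\Phi_{ij}^\pi(\nu)\leq\Phi_{ij}^{\pi'}(\nu)$ for every subdivision $\pi'$. Hence $\Phi^\pi\to\Phi$ pointwise, and uniformly since these functions are equi-Lipschitz. The two propositions now give 1) and 2). The positivity of $\Phi$ follows from 1) and Theorem \ref{thmcomp}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corexp}]
Write $\eps_{ij}:=1-2s^k_{ij}$ and take $r_k(t):=t^{1/\eps_k}$. Condition (H1) is clear. The integral in (H2) equals $r_k(t)^{\eps_{ij}}\varphi^a_{ij}(\nu)$, which tends to $t^{\lambda_{ij}}\varphi^a_{ij}(\nu)$. So (H2) holds with $\alpha=\min\lambda_{ij}$. For (H3), take $b=a$ and $\rho_k(r):=\min_{i\neq j}\eps_{ij}r^{\eps_{ij}-n-1}$. This function is nonincreasing, and
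$$\int_0^{r_k(t)}r^n\rho_k\de r\geq\frac{\min\eps_{ij}}{\max\eps_{ij}}\,r_k(t)^{\max\eps_{ij}}\,,$$
where the right-hand side has a positive limit.

If every $\psi(t)$ is elliptic, then $g_l=\psi(t_l)$ for all $l$, and $\Phi=\varphi^a$. Conversely, the subdivision $\{0,t,1\}$ gives $\Phi\leq\varphi^a-(\psi(t)-\cR\psi(t))$ for $0<t\leq1$. So $\Phi=\varphi^a$ forces $\psi(t)=\cR\psi(t)$.

In the example, divide all densities by $\omega_{n-1}$. By induction, $(g_l)_{13}=(g_l)_{23}=t_l^2$ and $(g_l)_{12}=\min\{(g_{l-1})_{12}+t_l-t_{l-1},\,2t_l^2\}$. Hence $\Phi^\pi_{12}=\min_l(2t_l^2+1-t_l)$, whose infimum over $\pi$ is $7/8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmfrac}]
Along any sequence $s_k\to1/2^-$, Corollary \ref{corexp} applies with $\psi(t)=t\varphi^a$. If $g_{l-1}=t_{l-1}\cR\varphi^a$, then $t_l\cR\varphi^a\leq g_{l-1}+f_l\leq t_l\varphi^a$, and so $g_l=t_l\cR\varphi^a$. By induction, $\Phi=\cR\varphi^a$.
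\end{proof}

\section{Approximation by half-spaces}\label{secflat}

This section contains the proof of Proposition \ref{propflat}, which relies on two lemmas at unit scale. Let $B:=B_{2\sqrt n}$, so that $4Q\subset B$. For a partition $u$, set
$$M(u):=\min_i|2B\setminus E_i|\,,\qquad\cN(u):=\big|\big\{(x,h):x\pm h\in2B,\ u(x)\notin\{u(x-h),u(x+h)\}\big\}\big|\,.$$
The quantity $\cN$ vanishes on flat partitions. The first lemma is a stable converse.

\begin{lemma}\label{lemrigid}
{\rm (i)} If $M(u)\leq|B|/4$, then $|B\setminus E_i|\leq2\cN(u)/|B|$ for some $i$.

\noindent{\rm (ii)} For every $\delta>0$ there is $C_\delta$ such that every partition $u$ satisfies
$$\min_{H\text{ flat}}|B\cap\{u\neq H\}|\leq\delta+C_\delta\,\cN(u)\,.$$
\end{lemma}

\begin{proof}
(i) Let $i$ attain the minimum in $M(u)$. For every $x\in B\setminus E_i$, the set of $h\in B$ such that $x-h$ and $x+h$ both lie in $E_i$ has measure at least $|B|/2$. Integrate in $x$.

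(ii) The minimum exists since flat partitions form a compact subset of $L^1(B)$. Arguing by contradiction, it suffices to show that if $\cN(u_p)\to0$, then a subsequence of $u_p$ converges in $L^1(2B)$ to a flat partition. We may assume that the characteristic functions of all the chambers converge weakly*. Let $\chi_p\rightharpoonup w$ be one of these sequences, and set
$$P(\alpha,\beta,\gamma):=\alpha(1-\beta)\gamma+(1-\alpha)\beta(1-\gamma)=\beta-\alpha\beta-\beta\gamma+\alpha\gamma\,.$$
The integral of $P(\chi_p(x-h),\chi_p(x),\chi_p(x+h))$ over $\{x\pm h\in2B\}$ is at most $\cN(u_p)$. The polynomial $P$ has no cubic term, and any two of $x-h$, $x$, $x+h$ are linear coordinates on $\R^{2n}$. So the integral passes to the weak* limit. Since $0\leq w\leq1$, we get
\begin{equation}\label{midpoint}
w(x-h)\,\big(1-w(x)\big)\,w(x+h)=0\quad\text{for a.e. $(x,h)$ with $x\pm h\in2B$,}
\end{equation}
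and the same identity for $1-w$.

Let $X:=\{w>0\}\subset 2B$, and let $O$ be the largest open subset of $2B$ in which $w=1$ a.e. If $y,y'$ are density points of $X$, then $|X\cap(2x-X)|>0$ for all $x$ near $(y+y')/2$. By \eqref{midpoint}, $(y+y')/2\in O$. Taking $y=y'$ shows that $w=\chi_O$ a.e., so the convergence is strong. Taking $y,y'\in O$ shows that the open set $O$ is midpoint convex, hence convex. The same holds for $1-w$. By separation, $O$ is empty, or equal to $2B$, or a cap cut from $2B$ by a hyperplane.

The limit is therefore a partition of $2B$ into such sets $O_1,\ldots,O_m$. Suppose that it is not constant, and let $O_i$ be a cap with hyperplane $\Pi$. Choose a point of $\Pi\cap2B$ which lies on no bounding hyperplane other than $\Pi$. This point belongs to $\partial O_j$ for some $j\neq i$. So $O_j$ is the opposite cap, and the limit is flat.
\end{proof}

Let $\zeta:=\chi_Q*\chi_Q$ and $\zeta_p:=\zeta(\cdot-p)$. The function $\zeta$ is Lipschitz, it vanishes outside $2Q$, and $\sum_{p\in\Z^n}\zeta_p=1$.

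\begin{lemma}\label{lemlsc}
Let $g$ be elliptic and $\delta>0$. There is $C_\delta$ such that, for every flat $H$ and every Caccioppoli partition $v$ of $B$,
$$\sP_1^g(H,\zeta)\leq\sP_1^g(v,\zeta)+\delta+C_\delta|B\cap\{v\neq H\}|\,.$$
\end{lemma}

\begin{proof}
Suppose that the inequality fails for $H_p$ and $v_p$ with the constant $p$. The left-hand side is bounded, so $|B\cap\{v_p\neq H_p\}|\to0$. Along a subsequence, $H_p$ converges in $L^1(B)$ to a flat partition $H$, and $\sP_1^g(H_p,\zeta)\to\sP_1^g(H,\zeta)$ by continuity of $g$ and $\zeta$. Then $v_p\to H$ and $\limsup_p\sP_1^g(v_p,\zeta)\leq\sP_1^g(H,\zeta)-\delta$. This contradicts lower semicontinuity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propflat}]
{\it Step 1. (Choice of the half-spaces)} We write $\ell=\ell_k$, $\tilde u(x):=u_k(\ell x)$ and $\tilde\xi(x):=\xi(\ell x)$. Let $Z$ be the set of $p\in\Z^n$ such that $p+2B$ meets $\spt\tilde\xi$. For $k$ large these balls lie in $A/\ell$. Set
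$$\xi_p:=\inf_{p+2B}\tilde\xi\,,\qquad M_p:=M(\tilde u(p+\cdot))\,,\qquad\cN_p:=\cN(\tilde u(p+\cdot))\,.$$
On $p+2B$ we have $\xi_p\leq\tilde\xi\leq\xi_p+C\ell$. Also, $|2B|M_p$ is at most the measure of the set of pairs in $(p+2B)^2$ with different phases. Since the balls have bounded overlap, (a) gives
$$\sum_{p\in Z}(M_p+\cN_p)\leq C\ell^{-n}\int_{4B}D(u_k,\ell h,A)\de h\leq C\ell^{1-n}\,.$$
In the same way, (b) and dominated convergence in $h$ give $\sum_Z\xi_p\cN_p=o(\ell^{1-n})$.

Let $Z':=\{p\in Z:M_p>|B|/4\}$, so that $\#Z'\leq C\ell^{1-n}$. For $p\in Z\setminus Z'$, let $H_p$ be the constant given by Lemma \ref{lemrigid}(i). For $p\in Z'$, let $H_p$ be a flat partition closest to $\tilde u$ in $p+B$. Set $e_p:=|(p+B)\cap\{\tilde u\neq H_p\}|$. By Lemma \ref{lemrigid},
$$\sum_Z(\xi_p+\ell)e_p\leq2\delta\,\#Z'+C_\delta\sum_Z(\xi_p+\ell)\cN_p\qquad\text{for every }\delta>0\,.$$
Therefore
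\begin{equation}\label{error}
\sum_{p\in Z}(\xi_p+\ell)\,e_p=o(\ell^{1-n})\,.
\end{equation}
We define families of atomic measures $V^k$ by
$$\langle V^k,g\rangle:=\ell^{n-1}\sum_{p\in Z'}\xi_p\,\sP_1^g(H_p,\zeta_p)\,.$$
Their masses are bounded, so $V^k\rightharpoonup V$ weakly* along a subsequence.
\vskip5pt

\noindent{\it Step 2. (Proof of 1))} We have
$$q^k_{ij}(\lambda\ell,\theta)=\frac{\ell^{n-1}}\lambda\sum_{p\in Z}\int\tilde\xi\,\zeta_p\,\one_{\{\tilde u(x)=i,\ \tilde u(x+\lambda\theta)=j\}}\de x\,.$$
In the $p$-th term, $x$ and $x+\lambda\theta$ lie in $p+B$. We replace $\tilde u$ by $H_p$ there, with a total error $o(1)$ by \eqref{error}. Only the terms with $p\in Z'$ remain, and replacing $\tilde\xi$ by $\xi_p$ costs $O(\ell/\lambda)$.

The set $\{x:H_p(x)=i,\ H_p(x+\lambda\theta)=j\}$ is empty unless $H_p$ is a translate of some $H_{ij\nu}$. In that case it is a slab of width $\lambda(\theta\cdot\nu)_+$ adjacent to $J_{H_p}$. The integral of $\zeta_p$ over this slab is $\lambda(\theta\cdot\nu)_+\int_{J_{H_p}}\zeta_p\de\Hn+O(\lambda^2)$. Hence, uniformly in $\theta$,
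$$q^k_{ij}(\lambda\ell,\theta)=\int(\theta\cdot\nu)_+\de V^k_{ij}(\nu)+O(\lambda)+o(1)\,.$$
These integrals are equi-Lipschitz in $\theta$, so they converge uniformly, and 1) follows.
\vskip5pt

\noindent{\it Step 3. (Proof of 2))} For $y\in Q$, let $w_y:=H_p$ in $p+y+Q$ for each $p\in Z$, and $w_y:=1$ elsewhere. Every cube of this grid whose closure meets $\spt\tilde\xi$ has its index in $Z$. By \eqref{error}, $\int_{\{w_y\neq\tilde u\}}\tilde\xi=o(\ell^{1-n})$ uniformly in $y$.

We average $\sP_1^g(w_y,\tilde\xi)$ over $y\in Q$. Since $\int_Q\chi_{p+y+Q}\de y=\zeta_p$, the interiors of the cubes contribute
$$\sum_{p\in Z'}\sP_1^g(H_p,\tilde\xi\zeta_p)=\ell^{1-n}\big(\langle V^k,g\rangle+O(\ell)\big)\,.$$
For a.e. $y$, the jump set of $w_y$ on the face between two adjacent cubes with indices $p,p'$ is the part of that face where $H_p\neq H_{p'}$. By Fubini's theorem, its average area is at most
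$$|(p+B)\cap(p'+B)\cap\{H_p\neq H_{p'}\}|\leq e_p+e_{p'}\,.$$
So the faces contribute $o(\ell^{1-n})$, again by \eqref{error}. We choose $y$ for which the energy does not exceed its average, and set $v_k(x):=w_y(x/\ell)$.
\vskip5pt

\noindent{\it Step 4. (Proof of 3))} For $p\in Z'$, apply Lemma \ref{lemlsc} in $p+B$ to $H_p$ and $v_k(\ell\,\cdot)$. Multiply by $\ell^{n-1}\xi_p$ and sum over $p$. Since $\sum_p\xi_p\zeta_p\leq\tilde\xi$, we obtain
$$\langle V^k,g\rangle\leq\sP_1^g(v_k,\xi)+C\delta+C_\delta\Big(\ell^{n-1}\sum_{p\in Z'}\xi_pe_p+\frac C\ell\int_{\{v_k\neq u_k\}}\xi\de x\Big)\,.$$
The term in parentheses tends to $0$. We let $k\to\infty$, and then $\delta\to0$.
\end{proof}

\section{Optimality of the assumptions}\label{secopt}

Both counterexamples in Theorem \ref{thmopt} use the function $\beta(\theta):=\theta_n^2-\frac2{n+1}$, which satisfies $|\beta|<1$ on $\Sp$. Projecting the hemisphere $\{\theta\cdot\nu>0\}$ onto the unit ball of $\nu^\perp$, one finds $\int\theta_n^2(\theta\cdot\nu)_+\de\theta=\frac{\omega_{n-1}}{n+1}(1+\nu_n^2)$. Hence
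\begin{equation}\label{beta}
\int_{\Sp}\beta(\theta)(\theta\cdot\nu)_+\de\theta=-\frac{\omega_{n-1}}{n+1}\,(1-\nu_n^2)\,.
\end{equation}

\subsection{The radial profile}

\begin{proof}[Proof of Theorem \ref{thmopt}, part 1)]
{\it Step 1.} Assume \eqref{diffuse}. For $t<1$, let $r_k(t)$ be the smallest $r\geq0$ with $\int_0^r\ell^n\rho_k\de\ell=t$, and let $r_k(1):=1$. For $0<t<t'$, the interval $[r_k(t),r_k(t')]$ carries the mass $t'-t$. By \eqref{diffuse}, the number of dyadic intervals needed to cover it tends to infinity, so $r_k(t)/r_k(t')\to0$. Thus (H1)--(H3) hold with $\psi(t)=t\varphi^a$; in (H3) we use $b\equiv1$ and the profile $(\min a)\rho_k$. As in the proof of Theorem \ref{thmfrac}, $\Phi=\cR\varphi^a$.
\vskip5pt

\noindent{\it Step 2.} Assume that \eqref{diffuse} fails. Along a subsequence, $\int_{\ell_k/2}^{\ell_k}r^n\rho_k\de r\geq c_0>0$, and $\ell_k\to0$ by \eqref{normal}. Take $a_{12}=a_{21}:=2-\beta$, and $a_{ij}:=1$ for the other pairs. By \eqref{beta}, $\varphi^a\geq\omega_{n-1}\boldsymbol\sigma$, where $\sigma_{12}=2$ and the other coefficients equal $1$. This matrix satisfies the triangle inequality, so $(\cR\varphi^a)_{12}\geq2\omega_{n-1}$.

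For $\lambda\geq0$, let $\gamma(\lambda):=\int\beta(\theta)(\theta_n-\lambda)_+\de\theta$. Set $c:=\sqrt{2/(n+1)}$. By \eqref{beta} with $\nu=e_n$,
$$\gamma(\lambda)=\int_{\{\theta_n>0\}}(\theta_n^2-c^2)\,\theta_n\Big[\Big(1-\frac\lambda{\theta_n}\Big)_+-\Big(1-\frac\lambda c\Big)_+\Big]\de\theta\,.$$
The integrand is nonnegative. For $0<\lambda<1$ it is positive near $e_n$. So $\gamma\geq0$, and $c_1:=\min_{[1/4,1/2]}\gamma>0$.

After a translation, the hyperplane $\{x_n=0\}$ meets $\Omega$, and it meets $\partial\Omega$ in an $\Hn$-null set. Let $u:=H_{12e_n}$ and $h_k:=\ell_k/4$. Let $u_k:=3$ in $\{0<x_n<h_k\}$, and $u_k:=u$ elsewhere. Given $z$ with $z_n>0$, the heights $x_n$ for which $(x,x+z)$ has the phases $(1,2)$ form an interval of length $(z_n-h_k)_+$. For each of $(1,3)$ and $(3,2)$, the length is $\min(z_n,h_k)$. With the weights $a_{ij}$, these lengths add up to $2z_n-\beta(z/|z|)(z_n-h_k)_+$.

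Fix $\delta\in(0,1)$ and set $S_\delta:=\{x:x_n=0,\ \dist(x,\Omega)<2\delta\}$. Using \eqref{normal} for $|z|\geq\delta$, we get
$$\sP_k(u_k,\Omega)\leq\Hn(S_\delta)\int_0^\delta r^n\rho_k(r)\big(2\omega_{n-1}-\gamma(h_k/r)\big)\de r+o(1)\,.$$
Letting $k\to\infty$ and then $\delta\to0$, we conclude that
$$\limsup_k\sP_k(u_k,\Omega)\leq(2\omega_{n-1}-c_0c_1)\,\Hn(J_u\cap\Omega)<\sP_1^{\cR\varphi^a}(u,\Omega)\,.$$
Since $u_k\to u$, the $\Gamma$-$\liminf$ inequality fails.
\end{proof}

\begin{remark}\label{remAFL}
Suppose that $c\rho_k(|z|)\leq K^k_{ij}(z)\leq C\rho_k(|z|)$ for $i\neq j$, as in \cite{AFL}, and that \eqref{normal} and \eqref{diffuse} hold. With $r_k$ as in Step 1, the integrals in (H2) are equi-Lipschitz in $(t,\nu)$. They converge along a subsequence, and the limit satisfies $c\,\omega_{n-1}\leq\partial_t\psi\leq C\omega_{n-1}$. So (H1)--(H3) hold along this subsequence, with $\alpha=c/C$. Every subsequential $\Gamma$-limit is therefore given by Theorem \ref{thmmain}.
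\end{remark}

\subsection{The degenerate case}

\begin{proof}[Proof of Theorem \ref{thmopt}, part 2)]
Take $a_{12}=a_{34}:=0$, $a_{13}=a_{24}:=1+\beta$ and $a_{14}=a_{23}:=1-\beta$. By \eqref{beta}, for $i\leq2<j$,
$$\varphi^a_{ij}(\nu)\geq\omega_{n-1}\frac{1+\nu_n^2}2\geq\omega_{n-1}|\nu_n|\,.$$
So $\sP_1^{\varphi^a}(\cdot,Q)$ is bounded below by the lower semicontinuous functional $\omega_{n-1}|\partial_n\chi_{E_3\cup E_4}|(Q)$. Its envelope at $u:=H_{13e_n}$ is thus at least $\omega_{n-1}$.

A partition with $E_1\cup E_2=\{x_n<0\}$ is determined by the function $f:=\chi_{E_1\cup E_3}-\chi_{E_2\cup E_4}$. Its energy is $(1-2s)P_{2s}(\{x_n<0\},Q)+T_s(f)$, where
$$T_s(f):=(1-2s)\iint f(x)f(y)\,\beta\Big(\frac{y-x}{|y-x|}\Big)\frac{\de x\de y}{|x-y|^{n+2s}}\,.$$
The integral is taken over the pairs with $x_n<0<y_n$ and at least one point in $Q$. The first term of the energy tends to $\omega_{n-1}$ by \cite[Lemma 9]{ADPM}.

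Let $X^\pm:=\pm e_n+\eta Q$, where $\eta<1/2$ is so small that $\beta\geq\beta(e_n)/2>0$ on the directions of $X^+-X^-$. The cubes $X^\pm_{p,l}:=2^{-l}(p+X^\pm)$, with $p\in\Z^{n-1}\times\{0\}$ and $l\geq1$, are pairwise disjoint. Fix $\delta>0$ and let $\Sigma:=\{|x_n|<\delta\}$. We keep the indices $(p,l)$ for which $X^\pm_{p,l}\subset Q\cap\Sigma$. For each $l$ larger than some $l_\delta$, there are at least $2^{(l-1)(n-1)}$ of them.

Take independent symmetric random signs $\varsigma_{p,l}$. Set $f:=\pm\varsigma_{p,l}$ in $X^\pm_{p,l}$, $f:=0$ in the rest of $\Sigma$, and $f:=1$ outside $\Sigma$. Cubes with different indices contribute zero on average, and pairs with a point outside $\Sigma$ satisfy $|x-y|\geq\delta$. By scaling,
$$\mathbb E\,T_s(f)\leq C_\delta(1-2s)-c\,(1-2s)\sum_{l>l_\delta}2^{-l(1-2s)}\,,$$
with $c>0$ independent of $s$ and $\delta$. The right-hand side tends to $-c/\log2$ as $s\to1/2^-$.

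For each $s$, choose signs for which $T_s(f)$ does not exceed its mean. The kernel of $T_s$ is integrable, so $T_s$ is weakly* continuous on the unit ball of $L^\infty$. We may therefore replace $f$ in $\Sigma$ by a function with values $\pm1$, changing $T_s$ by at most $1-2s$. The resulting partitions agree with $u$ outside $\Sigma$, and the upper limit of their energies is at most $\omega_{n-1}-c/\log2$. Letting $\delta\to0$ along a diagonal, we see that the $\Gamma$-$\limsup$ at $u$ is less than $\omega_{n-1}$.
\end{proof}

\section{Convergence of local minimizers}\label{secmin}

The kernels of different pairs need not be comparable. We therefore glue partitions along a sharp cut, which introduces no new phase at any point.

\begin{proof}[Proof of Theorem \ref{thmmin}]
If $A\Subset\Omega$ is open and $w=u_k$ outside $A$, then $\sP_k(u_k,A)\leq\sP_k(w,A)$. Indeed, we may use minimality in a larger set and cancel the interactions that do not involve $A$.
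\vskip5pt

\noindent{\it Step 1. (Energy bound)} Let $A\Subset\Omega$ be smooth. Compare $u_k$ with the partition equal to $1$ in $A$ and to $u_k$ outside. By (H1) and (H2), for $k$ large,
$$\sP_k(u_k,A)\leq\int\min\big\{|z|\Hn(\partial A),|A|\big\}\,\widehat K^k(z)\de z\leq C\,.$$
By Theorem \ref{thmcomp}, $u$ is a Caccioppoli partition of every such $A$.
\vskip5pt

\noindent{\it Step 2. (Gluing)} Let $\Omega'\Subset\Omega$ be open, and let $v$ be a Caccioppoli partition of $\Omega'$ with $\{v\neq u\}\Subset\Omega'$. Take open sets $\Omega'\Subset A'\Subset A\Subset\Omega$, with $A$ smooth, and $\xi\in C_c^1(A;[0,1])$ with $\xi=1$ in $A'$. By Theorem \ref{thmmain}, there are $v_k\to v$ in $L^1(A)$ with $\sP_k(v_k,A)\to\sP_1^\Phi(v,A)$.

For $\lambda\in(0,1)$, let $w:=v_k$ in $A_\lambda:=\{\xi>\lambda\}$, and $w:=u_k$ elsewhere. With $G_k:=A\cap\{u_k\neq v_k\}$, we have
$$\sF_k(w,A_\lambda)\leq\sF_k(u_k,A_\lambda)+R_k(\lambda)\,,\qquad R_k(\lambda):=\iint_{(G_k\cap A_\lambda)\times A_\lambda^c}\widehat K^k(y-x)\de x\de y\,.$$
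Minimality then gives $\sE_k(u_k,A_\lambda)\leq\sE_k(v_k,A_\lambda)+R_k(\lambda)$. Integrating in $\lambda$, we get
$$\sE_k(u_k,A')\leq\sP_k(v_k,A)+\int_{G_k}\int_{\R^n}\big(\xi(x)-\xi(x+z)\big)_+\widehat K^k(z)\de z\de x\,.$$
By (H1) and (H2), the inner integral is bounded uniformly for large $k$. By (H1), it tends to $0$ uniformly for $x\in\Omega'$. Since $|G_k\setminus\Omega'|\to0$, we deduce that
\begin{equation}\label{glue}
\limsup_k\sE_k(u_k,A')\leq\sP_1^\Phi(v,A)\,.
\end{equation}

\noindent{\it Step 3. (Conclusion)} By \eqref{glue} and Theorem \ref{thmmain}, $\sP_1^\Phi(u,\overline{\Omega'})\leq\sP_1^\Phi(u,A')\leq\sP_1^\Phi(v,A)$. Let $A\downarrow\overline{\Omega'}$. Since $u=v$ near $\partial\Omega'$, we obtain $\sP_1^\Phi(u,\Omega')\leq\sP_1^\Phi(v,\Omega')$. Thus $u$ is a local minimizer.

Finally, (H1) gives $\sP_k(u_k,\Omega')\leq\sE_k(u_k,A')+o(1)$. Taking $v=u$ in \eqref{glue} and letting $A\downarrow\overline{\Omega'}$, we find
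$$\sP_1^\Phi(u,\Omega')\leq\liminf_k\sP_k(u_k,\Omega')\leq\limsup_k\sP_k(u_k,\Omega')\leq\sP_1^\Phi(u,\overline{\Omega'})\,.$$
The two ends coincide when $\Hn(J_u\cap\partial\Omega')=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFL} R. Alicandro, G. Fusco, C. Leone, {\it Nonlocal-to-local variational limits of energies on partitions}, arXiv:2610.23389 (2026).

\bibitem{ACFS} S. Almi, M. Caponi, M. Friedrich, F. Solombrino, {\it Riesz fractional gradient functionals defined on partitions: nonlocal-to-local variational limits}, arXiv:2510.04881 (2025).

\bibitem{AB} L. Ambrosio, A. Braides, {\it Functionals defined on partitions in sets of finite perimeter, I and II}, J. Math. Pures Appl. {\bf 69} (1990), 285--305 and 307--333.

\bibitem{ADPM} L. Ambrosio, G. De Philippis, L. Martinazzi, {\it Gamma-convergence of nonlocal perimeter functionals}, Manuscripta Math. {\bf 134} (2011), 377--403.

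\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, {\it Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{BBM} J. Bourgain, H. Brezis, P. Mironescu, {\it Another look at Sobolev spaces}, in Optimal Control and Partial Differential Equations, IOS Press, 2001, 439--455.

\bibitem{BCG} A. Braides, S. Conti, A. Garroni, {\it Density of polyhedral partitions}, Calc. Var. Partial Differential Equations {\bf 56} (2017), Paper No. 28.

\bibitem{CRS} L. Caffarelli, J.-M. Roquejoffre, O. Savin, {\it Nonlocal minimal surfaces}, Comm. Pure Appl. Math. {\bf 63} (2010), 1111--1144.

\bibitem{CKN} J. Cheeger, B. Kleiner, A. Naor, {\it Compression bounds for Lipschitz maps from the Heisenberg group to $L_1$}, Acta Math. {\bf 207} (2011), 291--373.

\bibitem{CGM} S. Conti, A. Garroni, S. M\"uller, {\it Singular kernels, multiscale decomposition of microstructure, and dislocation models}, Arch. Ration. Mech. Anal. {\bf 199} (2011), 779--819.

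\bibitem{Dav} J. D\'avila, {\it On an open question about functions of bounded variation}, Calc. Var. Partial Differential Equations {\bf 15} (2002), 519--527.

\bibitem{DVV} S. Dipierro, E. Valdinoci, M. Vaughan, {\it Weighted nonlocal area functionals without the triangle inequality}, arXiv:2506.19048 (2025).

\bibitem{EO} S. Esedo\u glu, F. Otto, {\it Threshold dynamics for networks with arbitrary surface tensions}, Comm. Pure Appl. Math. {\bf 68} (2015), 808--864.

\bibitem{FBS} J. Fern\'andez Bonder, A. Salort, {\it Localization and homogenization of anisotropic fractional energies}, arXiv:2611.31416 (2026).

\bibitem{GM} T. Gabard, V. Millot, {\it Gamma-convergence of nonlocal energies for partitions}, arXiv:2506.20215 (2025).

\bibitem{Lud} M. Ludwig, {\it Anisotropic fractional perimeters}, J. Differential Geom. {\bf 96} (2014), 77--93.

\bibitem{Pon} A. C. Ponce, {\it A new approach to Sobolev spaces and connections to $\Gamma$-convergence}, Calc. Var. Partial Differential Equations {\bf 19} (2004), 229--255.

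\bibitem{SE} T. Salvador, S. Esedo\u glu, {\it A simplified threshold dynamics algorithm for isotropic surface energies}, J. Sci. Comput. {\bf 79} (2019), 648--669.

\end{thebibliography}

\end{document}
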